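\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\G}{\Gamma}
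\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Heegner cycles, period sheaves and derivatives of $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a newform of weight $k=2m+2\geq 4$ on a Shimura curve $X$ whose discriminant is divisible by the prime $p$. Let $K$ be an imaginary quadratic field in which $p$ is inert and which has Heegner points on $X$. In this introduction we take $K$ of class number one. The general hypotheses are listed in section \ref{sec:heegner}.

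Bertolini, Darmon, Iovita and Spie{\ss} \cite{BDIS} attached to these data an anticyclotomic $p$-adic $L$-function with a zero at $s=k/2$. Iovita and Spie{\ss} (\cite{IS}, Theorem 9.2) then showed that its derivative there is the value at $f$ of the $p$-adic Abel-Jacobi image of a combination $y$ of two Heegner cycles. The object of this paper is a short proof of their theorem, in the generality in which they state it (Theorem \ref{thm:main}).

The two cycles lie over conjugate points $z_0,\bar z_0$ of the $p$-adic upper half plane $\cH_p$. By \cite{BDIS} the derivative is the Coleman integral from $\bar z_0$ to $z_0$ of $\omega=f(z)Q(z)^m\,dz$, where $Q$ is a quadratic polynomial with roots $z_0,\bar z_0$. The difficulty is to find this integral in the Galois representation attached to $y$. In \cite{IS} this is done by determining the whole filtered $(\varphi,N)$-module of the punctured curve. That takes Faltings' semistable comparison theorem with coefficients \cite{Fa1}, the description of log-crystalline Frobenius and monodromy by Coleman and Iovita \cite{CI}, and an extension to open curves of de Shalit's cup product formula \cite{dS}. The later results of \cite{Ma}, \cite{Se}, \cite{LP} and \cite{BH} build on the same description, and the general syntomic methods of \cite{NN} and \cite{ABSV} also pass through Hyodo-Kato cohomology. We know of no earlier proof that avoids computing a Frobenius on cohomology.\\

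Our argument starts from an elementary observation. The rotations of $\PP^1$ of order dividing $p+1$ with fixed points $z_0,\bar z_0$ preserve an affinoid $A\subset\cH_p$ containing both points, and \emph{the quotient of $A$ by these rotations is a disc}. Averaging over the rotations changes nothing at $z_0$ and $\bar z_0$. But if we allow $A$ to shrink a little, it makes $\omega$ exact, and it kills the first cohomology of $A$ with coefficients in the sheaf version $\BB_e$ of $B_\cris^{\varphi=1}$. The second fact is proved in section \ref{sec:disc} by Kummer theory and the Schwarz lemma. It yields a Galois equivariant ``integral from $\bar z_0$ to $z_0$'' on relative cohomology with coefficients in $\BB_e$.

In section \ref{sec:heegner} we show that the classes of the two Heegner cycles are, up to sign, the values of a single section over $\cH_p$ of the local system of weight $k$ tensored with $\BB_e$. Pairing with this section and integrating gives the crystalline splitting by which the Abel-Jacobi map is defined (section \ref{sec:aj}). In section \ref{sec:lfunc} we write down a primitive of the average of $\omega$ and obtain the theorem.

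The computation uses no log-crystalline cohomology, no Coleman integration and no cup product formula. It rests on the de Rham comparison theorem and its local ingredients (Theorem \ref{thm:scholze}), $p$-adic uniformisation (Theorem \ref{thm:cd}), the period isomorphism (\ref{eq:period}) for $p$-divisible groups, and Teitelbaum's Poisson formula (\ref{eq:poisson}). Semistability appears only in recalling the definition of the Abel-Jacobi map. From \cite{IS} we take only definitions, and the normalisations are compared in the appendix. We do not recover the comparison of $\cL$-invariants, which is a separate application in that paper.

Several of the ideas have earlier sources. The reduction from the Kuga-Sato variety to the curve follows \cite{Ne} and \cite{IS}; see \cite{HKM} for a recent use of pull-back descriptions of such extensions. The constancy of the local system over $\BB_\cris$ goes back to \cite{RZ} and \cite{Fa1}, and Vanhaecke \cite{Va} uses it to compute the cohomology of the Drinfeld tower. Lemma \ref{lem:vanish} is a direct, equivariant version of computations with the fundamental exact sequence such as those of Le Bras \cite{LB} and Bosco \cite{Bo}. Lemma \ref{lem:primitive} is an averaged form of the calculation in \cite{BDIS}. Automorphisms fixing the end points are a familiar tool in explicit Coleman integration \cite{BBK}. What we add is to apply the average on the \'etale side, where it takes the place of Frobenius.

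\bigskip\noindent
{\bf Notation.} We write $L$ for the completion of the maximal unramified extension of $\Q_p$, $G_L$ for its absolute Galois group and $C$ for $\mathbb C_p$, with $|p|=1/p$. An embedding $\overline\Q\subset C$ is fixed. We fix a generator $\epsilon$ of $\Z_p(1)$, use it to identify $\Z_p(1)$ with $\Z_p$ over $C$, and put $t=\log[\epsilon]$. For $B_e=B_\cris^{\varphi=1}$ one has the exact sequence (\cite{BK}, 1.17)
\begin{equation}\label{eq:fund}
0\lra\Q_p\lra B_e\lra B_\dR/B_\dR^+\lra 0.
\end{equation}
Fontaine's functors are taken over $L$, and Chow groups have rational coefficients.

\section{Period sheaves and relative cohomology}
\label{sec:periods}

In this section we collect what we need about the pro-\'etale site of a smooth rigid analytic curve $Z$ over $L$. It carries the sheaves $\Z_p$, $\Q_p=\Z_p[1/p]$, $\hO$, $\BB_\dR^+$, $\BB_\dR$ and $\cO\BB_\dR$ of \cite{Sch1} and the sheaf $\BB_\cris$ of \cite{TT}. The map $\theta:\BB_\dR^+\to\hO$ is onto, with kernel $t\BB_\dR^+$. All our $\Q_p$-local systems have lattices. A de Rham local system $\bV$ has an associated filtered bundle with connection $\cV$, with $\bV\otimes\cO\BB_\dR=\cV\otimes\cO\BB_\dR$.

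\begin{theorem}[Scholze]\label{thm:scholze}
(a) The de Rham complex $\cV\otimes\cO\BB_\dR\otimes\Omega^\bullet$ is a resolution of $\bV\otimes\BB_\dR$, and its $i$-th filtration step is a resolution of $\bV\otimes t^i\BB_\dR^+$.

(b) If $Z$ is proper then $H^j(Z_C,\bV\otimes\BB_\dR^+)=H^j(Z_C,\bV)\otimes B_\dR^+$, the Hodge spectral sequence of $\cV$ degenerates, and (a) induces a filtered isomorphism $H^j_\dR(Z,\cV)\otimes B_\dR\cong H^j(Z_C,\bV)\otimes B_\dR$.

(c) If $Z$ is affinoid then $H^0(Z_C,\hO)=\cO(Z_C)$, and there is a functorial $C$-linear isomorphism $H^1(Z_C,\hO)\cong\Omega^1(Z_C)$. Under it the Kummer class $\kappa(u)\in H^1(Z_C,\Z_p)$ of a unit $u$ maps to $du/u$.
\end{theorem}

For (a) and (b) see (\cite{Sch1}, Corollary 6.13, Theorems 7.11 and 8.4). For (c) see (\cite{Sch2}, Proposition 3.23 and Lemma 3.24).

A section of $\BB_\dR$ over an object $U$ of the site has a value in $B_\dR$ at each $C$-point of $U$. The following substitute for $\BB_\cris^{\varphi=1}$ is enough for us.

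\begin{definition}
$\BB_e\subset\BB_\dR$ is the sheaf of sections all of whose values at $C$-points lie in $B_e$.
\end{definition}

It is a sheaf of rings, and $\BB_\cris^{\varphi=1}$ maps into it.

\begin{lemma}\label{lem:intersection}
On $Z_C$ we have $\BB_e\cap\BB_\dR^+=\Q_p$.
\end{lemma}

\begin{proof}
Let $U=\varprojlim U_i$ be affinoid perfectoid, with finite \'etale surjective transition maps. Then $\hO(U)$ is the completion of $\varinjlim\cO(U_i)$ for the supremum norm on $C$-points. A section $s$ of $\BB_e\cap\BB_\dR^+$ over $U$ has values in $\Q_p$ by (\ref{eq:fund}), and they are bounded. Approximate $\theta(s)$ to within $|p^\nu|$ by a function on some $U_i$. This function takes its values in finitely many disjoint closed discs of radius $|p^\nu|$ centred in $\Q_p$, so on each connected component it stays in one of them. Hence $\theta(s)$ is a uniform limit of locally constant $\Q_p$-valued functions, that is, a section $a$ of $\Q_p$.

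All values of $s-a$ vanish. If $s-a=t^js'$ with $s'\in\BB_\dR^+(U)$, then $\theta(s')$ vanishes at all $C$-points and is therefore zero. So $s-a$ is divisible by every power of $t$, and $s=a$.
\end{proof}

Call a section $u$ of $\hO$ a \emph{principal unit} if $\sup|u-1|<1$. Locally it has a compatible system $u^\flat$ of $p$-power roots. The series $\log[u^\flat]$ converges in $\BB_\cris^+$, Frobenius multiplies it by $p$, and $\theta(\log[u^\flat])=\log u$. Therefore
\begin{equation}\label{eq:ell}
\ell(u^\flat):=t^{-1}\log[u^\flat]\in\BB_e,\qquad
\ell(\epsilon^a u^\flat)=a+\ell(u^\flat)\quad(a\in\Z_p).
\end{equation}

\begin{lemma}\label{lem:kummer}
Let $Z$ be affinoid.

(a) If $u\in\cO(Z_C)$ is a principal unit, then $\kappa(u)$ maps to zero in $H^1(Z_C,\BB_e)$.

(b) If $Z_C$ is connected, then $H^0(Z_C,\BB_\dR)=B_\dR$.
\end{lemma}

\begin{proof}
(a) The class $\kappa(u)$ is that of the $\Z_p$-torsor of all $u^\flat$, and $\ell$ is an equivariant map from this torsor to $\BB_e$.

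(b) It suffices to treat $s\in H^0(Z_C,\BB_\dR^+)$. After multiplying $s$ by a power of $p$ we have $\theta(s)=\log u$ for a principal unit $u\in\cO(Z_C)$. Now $u^\flat\mapsto\ell(u^\flat)-t^{-1}s$ is an equivariant map to $\BB_\dR^+$, so $\kappa(u)$ vanishes in $H^1(Z_C,\hO)$. By Theorem \ref{thm:scholze}(c), $du=0$. Hence $\theta(s)$ is constant, and $s\in B_\dR^++tH^0(Z_C,\BB_\dR^+)$. Iterating gives $s\in B_\dR^+$.
\end{proof}

Let $S\subset Z(L)$ be finite. Let $\cF$ be the tensor product of $\bV$ with one of $\Q_p$, $\BB_e$, $t\BB_\dR^+$, $\BB_\dR$. For $P\in S$ let $\cF(P)$ be the tensor product of the geometric stalk $\bV_P$ with $\Q_p$, $B_e$, $tB_\dR^+$, $B_\dR$ respectively. We define $H^1(Z_C,S;\cF)$ by the mapping fibre of the restriction $R\Gamma(Z_C,\cF)\to\bigoplus_{P\in S}\cF(P)$. There is a $G_L$-equivariant exact sequence
\begin{equation}\label{eq:rel}
H^0(Z_C,\cF)\to\bigoplus_{P\in S}\cF(P)\stackrel{\delta}{\lra}H^1(Z_C,S;\cF)\to H^1(Z_C,\cF)\to 0.
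\end{equation}

Relative de Rham cohomology is defined in the same way, and Theorem \ref{thm:scholze}(a) maps it to relative cohomology with coefficients in $\bV\otimes\BB_\dR$. Thus a form $\omega\in H^0(Z,\cV\otimes\Omega^1)$ has a $G_L$-invariant class
\[
[\omega]\in H^1(Z_C,S;\bV\otimes\BB_\dR).
\]
This class is functorial for morphisms of pairs $(Z,S)$. It is also functorial for $\BB_\dR$-linear maps $\bV\otimes\BB_\dR\to\bV'\otimes\BB_\dR$ over $Z$, since these induce horizontal maps $\cV\to\cV'$. By the definition of the connecting map in de Rham cohomology,
\begin{equation}\label{eq:exact}
[dg]=\delta(g|_S)\qquad\text{for } g\in\cO(Z).
\end{equation}

If $Z$ is proper, then $W=H^1(Z_C,S;\bV)$ is the cohomology with compact support of $(Z-S)_C$. By Theorem \ref{thm:scholze}(b) and the five lemma, the relative groups with coefficients in $\bV\otimes t\BB_\dR^+$ and $\bV\otimes\BB_\dR$ are $W\otimes tB_\dR^+$ and $W\otimes B_\dR$. Taking $i=1$ in Theorem \ref{thm:scholze}(a) we get
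\begin{equation}\label{eq:fil}
[\omega]\in(W\otimes tB_\dR^+)^{G_L}\qquad\text{for }\omega\in H^0(Z,F^0\cV\otimes\Omega^1).
\end{equation}

\section{Cyclic coverings of a disc}
\label{sec:disc}

This section contains the main step. Let $T$ be a coordinate on $\PP^1_L$. The group $\mu=\mu_{p+1}\subset L^*$ acts by $T\mapsto\zeta T$, with fixed points $S=\{\infty,0\}$ and quotient map
\[
q=\frac{1}{T^{p+1}-1}.
\]
For $r\in p^{\Q}$ with $r>1$ let $A_r$ be the affinoid $|q|\leq r$. It is the complement of the $p+1$ open discs $|T-\zeta|<1/r$, $\zeta\in\mu$, and it contains $S$. So $A_{r,C}$ is connected and its ring of functions is a principal ideal domain (\cite{FP}, section 2.2). The $\mu$-invariant functions and differentials on $A_{r,C}$ are those of the disc $|q|\leq r$. We put
\[
\av=\frac{1}{p+1}\sum_{\zeta\in\mu}\zeta^*.
\]
To \emph{shrink} $A_r$ means to replace $r$ by some $r'$ with $1<r'<r$.

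\begin{lemma}\label{lem:vanish}
For every $c\in H^1(A_{r,C},\BB_e)$ the class $\av(c)$ becomes zero after shrinking $A_r$.
\end{lemma}

\begin{proof}
We omit $A_{r,C}$ from the notation. Put $\BB^j=\BB_e\cap t^{-j}\BB_\dR^+$. Cohomology of an affinoid commutes with filtered colimits of sheaves, so $c$ comes from $H^1(\BB^j)$ for some $j\geq0$. We use induction on $j$.

Let $j=0$. By Lemma \ref{lem:intersection} we may assume $c\in H^1(\Z_p)$. Since the Picard group is trivial, Kummer theory identifies $H^1(\Z_p)$ with the $p$-adic completion of the group of units. So there are units $u_0,u_1,\dots$ such that, for every $\nu$,
\[
c=\sum_{i<\nu}p^i\kappa(u_i)\quad\text{in } H^1(\Z/p^\nu).
\]
The norm $\prod_\zeta\zeta^*u_i$ is a unit on the disc. It is therefore a constant times $1+h_i(q)$, with $h_i(0)=0$ and $|h_i|<1$. For $r'<r$ the Schwarz lemma gives $|h_i|\leq r'/r$ on $A_{r'}$, uniformly in $i$. Hence
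\[
u=\prod_{i\geq0}(1+h_i)^{p^i}
\]
converges on $A_{r'}$ to a principal unit, and the product over $i\geq\nu$ is a $p^\nu$-th power. Constants have trivial Kummer class. So $(p+1)\av(c)=\kappa(u)$ on $A_{r'}$, and this vanishes in $H^1(\BB_e)$ by Lemma \ref{lem:kummer}(a).

Let $j\geq1$. By (\ref{eq:fund}) there are $b_i\in B_e$ with $t^ib_i\in1+tB_\dR^+$ for all $i\geq 0$. The map $s\mapsto\theta(t^js)$ gives an exact sequence
\[
0\lra\BB^{j-1}\lra\BB^j\lra\hO\lra0.
\]
Indeed, a local section of $\hO$ has the form $p^{-\nu}\log u$ with $u$ a principal unit, and it is the image of $p^{-\nu}b_{j-1}\ell(u^\flat)$.

The image of $\av(c)$ in $H^1(\hO)=\Omega^1(A_{r,C})$ is $\mu$-invariant, so it is a differential on the disc. After shrinking it has a primitive $g$. For large $\nu$ the function $u=\exp(p^\nu g)$ is a principal unit, and $dg=p^{-\nu}du/u$. By Theorem \ref{thm:scholze}(c) the class
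\[
c'=\av(c)-p^{-\nu}b_j\,\kappa(u)\in H^1(\BB^j)
\]
maps to zero in $H^1(\hO)$, so it comes from $H^1(\BB^{j-1})$. In $H^1(\BB_e)$ we have $c'=\av(c)$ by Lemma \ref{lem:kummer}(a), hence $\av(c)=\av(c')$. By induction this vanishes after shrinking.
\end{proof}

\begin{proposition}\label{prop:integral}
Let $Z\subset\PP^1_L$ be an open subspace containing some $A_r$. There is a $G_L$-equivariant $B_e$-linear map
\[
I:H^1(Z_C,S;\BB_e)\lra B_e
\]
with the following properties.

(a) $I(\delta(a_\infty,a_0))=a_\infty-a_0$.

(b) Let $\omega\in\Omega^1(Z)$ and $g\in\cO(A_r)$ satisfy $\av(\omega|_{A_r})=dg$. If $[\omega]=\sum_i b_ic_i$ with $b_i\in B_\dR$ and $c_i\in H^1(Z_C,S;\BB_e)$, then
\[
\sum_i b_iI(c_i)=g(\infty)-g(0).
\]
\end{proposition}

\begin{proof}
We work in the direct limit of the groups $H^1(A_{r',C},S;\BB_\dR)$ as $r'$ decreases to $1$. By (\ref{eq:rel}) and Lemma \ref{lem:kummer}(b), $\delta(a_\infty,a_0)$ vanishes there if and only if $a_\infty=a_0$. Let $c\in H^1(Z_C,S;\BB_e)$. By Lemma \ref{lem:vanish} and (\ref{eq:rel}), the average of its restriction lies in $\delta(B_e\oplus B_e)$. So
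\[
\av(c)=\delta(I(c),0)
\]
for a unique $I(c)\in B_e$. Uniqueness gives linearity. It also gives equivariance, as $A_r$, $S$ and the action of $\mu$ are defined over $L$.

Since $\mu$ fixes both points of $S$ we have $\av\circ\,\delta=\delta$, which gives (a). For (b), formula (\ref{eq:exact}) gives
\[
\delta\Bigl(\sum_i b_iI(c_i),0\Bigr)=\av[\omega]=[dg]=\delta(g(\infty),g(0)).\qedhere
\]
\end{proof}

\section{Heegner cycles and the $p$-adic upper half plane}
\label{sec:heegner}

In this section we introduce the Heegner cycles and compute their classes over $\BB_e$. Put $n=2m=k-2$. Let $N=pN^-N^+$ with pairwise coprime factors, where $N^-$ is a product of an odd number of distinct primes. Let $K=\Q(\sqrt{-D_K})$ have discriminant $-D_K$ prime to $N$, with $D_K>4$. We assume that the primes dividing $pN^-$ are inert in $K$ and that those dividing $N^+$ split. Let $H$ be the Hilbert class field and $\Delta=\Gal(H/K)$.

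Let $\cR$ be a maximal order in the quaternion algebra $\cB$ over $\Q$ of discriminant $pN^-$. The Shimura curve $X/\Q$ is the coarse moduli scheme of abelian surfaces with $\cR$-action and level $N^+$-structure. Adding a full level $M$-structure, with $M\geq3$ prime to $N$, gives a fine moduli scheme $X_M$ with universal surface $\pi:\cA\to X_M$. The group $G=\GL_2(\Z/M\Z)$ acts on both, and $p_G$ denotes the average over $G$.

Let $\bL_2\subset R^2\pi_*\Q_p$ be the local system of rank three on which $\cB^*$ acts through the reduced norm. The cup product is a nondegenerate quadratic form on it. So $\Sym^m\bL_2$ is the direct sum of the harmonic tensors $\bL_n$ and the multiples of the dual form, and we regard $\bL_n$ as the quotient by the second summand. The motive of weight $k$ forms is $\cM_n=(\cA^m,p_G\epsilon_n)$. Here $\epsilon_n$ is the correspondence over $X_M$ that projects the relative cohomology of $\cA^m$ onto $\bL_n$, placed in degree $n$ (see \cite{Be} and \cite{IS}, 10.1). We put $\bL=\bL_n(m)$.

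Let $\bT$ be the rational Tate module of $\cA$, and let $\bE$ be the trace zero part of $\End_\cB(\bT)$. Fix $\tau\in\cR$ with $\tau^2=-pN^-$. There is a unique principal polarisation $\lambda$ of $\cA$ whose Rosati involution on $\cB$ is $b\mapsto\tau^{-1}\bar b\tau$ (\cite{BC}, Chapter III). If $e_\lambda$ is its Weil pairing, the form $e_\lambda(\tau x,y)$ is symmetric and makes $\bar b$ adjoint to $b$. When a stalk of $\bT$ is identified with $\cB\otimes\Q_p$, this form is therefore a multiple of $\mathrm{Trd}(x\bar y)$, and $\End_\cB(\bT)$ acts by right multiplication. It follows that
\[
a\longmapsto\bigl((x,y)\mapsto e_\lambda(\tau ax,y)\bigr)
\]
is an injection $\bE\to\bL_2(1)$, and hence an isomorphism. We identify the two sides. The cup product becomes a multiple of the trace form, because both are invariant under the elements of norm one of $\End_\cB(\bT)$.

Let $P\in X(H)$ be a Heegner point, so that the endomorphism ring of the corresponding surface with its $\cR$-action and level $N^+$-structure is $\cO_K$. Choose $\tilde P\in X_M(\overline\Q)$ above $P$. Let $\vartheta_{\tilde P}$ be the element of this ring that acts on $\Lie\cA_{\tilde P}$ as $-\sqrt{-D_K}$. As an element of $\bL_2(1)_{\tilde P}$ it is the form attached to the symmetric homomorphism $\lambda\circ\tau\vartheta_{\tilde P}$. So it is the class of a unique symmetric element $Z_{\tilde P}\in\Pic(\cA_{\tilde P})\otimes\Q$. The \emph{Heegner cycle} is
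\[
y_P=p_G\,\iota_*\,\epsilon_n(Z_{\tilde P}\times\dots\times Z_{\tilde P})\in CH^{m+1}((\cM_n)_H),
\]
where $\iota$ is the inclusion of the fibre $\cA^m_{\tilde P}$.

The rule $\tilde P\mapsto\vartheta_{\tilde P}$ is compatible with $G$, with $\Gal(\overline\Q/K)$ and with $\cR$-linear isogenies. An Atkin-Lehner involution $w$ is given by such an isogeny and acts on $\bE$ by conjugation with it. Hence $y_P$ does not depend on $\tilde P$, and
\begin{equation}\label{eq:equiv}
\sigma_*y_P=y_{\sigma P}\quad(\sigma\in\Delta),\qquad w_*y_P=y_{wP}.
\end{equation}

Now let $B$ be the definite quaternion algebra of discriminant $N^-$ and $R\subset B$ an Eichler $\Z[1/p]$-order of level $N^+$. Identify $B\otimes\Q_p$ with $M_2(\Q_p)$, and let $\G\subset\SL_2(\Q_p)$ be the group of elements of $R$ of norm one. The kernel $\G_M$ of $\G\to(R/MR)^*\cong G$ is torsion free and acts freely on $\cH_p$, which we regard as a space over $L$.

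An embedding $\Psi:K\to B$ is \emph{optimal} if $\Psi(\cO_K[1/p])\subset R$. It determines a point $z_\Psi\in\Q_{p^2}-\Q_p$ by
\[
\Psi(a)\binom{z_\Psi}{1}=a\binom{z_\Psi}{1}\qquad(a\in K).
\]
For $\bar\Psi(a)=\Psi(\bar a)$ we have $z_{\bar\Psi}=\bar z_\Psi$.

\begin{theorem}[\v Cerednik, Drinfeld, Bertolini-Darmon]\label{thm:cd}
(a) We have $X_{M,L}^{\rm an}=\G\backslash(\cH_p\times G)$. Thus $X_L^{\rm an}=\G\backslash\cH_p$, and $Y=\G_M\backslash\cH_p$ is a component of $X_{M,L}^{\rm an}$.

(b) The group $\cA[p^\infty]$ descends from the generic fibre of an $\SL_2(\Q_p)$-equivariant $p$-divisible group $\cG$ with $\cR$-action on the formal model of $\cH_p$. Modulo $p$, the group $\cG$ is equivariantly and $\cR$-linearly quasi-isogenous to a constant group $\cG_0$. Here $\SL_2(\Q_p)$ acts on $\cG_0$ through an isomorphism $M_2(\Q_p)\cong\End_\cR(\cG_0)\otimes\Q$.

(c) The map $\Psi\mapsto P_\Psi=\G z_\Psi$ is a $\Delta$-equivariant bijection from $\G$-conjugacy classes of optimal embeddings to Heegner points. We have $P_{\bar\Psi}=w_p(\mathrm{Fr}\,P_\Psi)$, where $\mathrm{Fr}\in\Gal(H/\Q)$ is the Frobenius at the chosen place over $p$.
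\end{theorem}

See (\cite{BC}, Chapters II and III) and (\cite{BD}, sections 4 and 5).

Let $D$ be the rational covariant Dieudonn\'e module of $\cG_0$, a four-dimensional space over $L$, with Frobenius normalised to have slope $-1/2$. As for any $p$-divisible group that is constant up to isogeny modulo $p$, there is a period isomorphism
\begin{equation}\label{eq:period}
\bT\otimes_{\Q_p}\BB_\cris\cong D\otimes_L\BB_\cris\qquad\text{on }\cH_p.
\end{equation}
It commutes with Frobenius, with base change and with homomorphisms of $p$-divisible groups. It makes $\bT$ a de Rham local system whose bundle is $D\otimes\cO$ with the trivial connection. The filtration has jumps $-1$ and $0$, and $(D\otimes\cO)/F^0=\Lie\cG$. One obtains (\ref{eq:period}) by evaluating on $\mathbb A_\cris$ the map of crystals induced by a homomorphism $\Q_p/\Z_p\to\cG$; the Cartier dual supplies an inverse up to the factor $t$. See (\cite{Fa2}, Theorem 7), (\cite{RZ}, Proposition 5.15) and \cite{SW}, and (\cite{Va}, 1.3) for the formulation with sheaves.

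Let $\cP_n$ be the representation of $\SL_2(\Q_p)$ on polynomials in $\Q_p[x]$ of degree at most $n$. We identify matrices $U$ of trace zero with elements of $\cP_2$ by the equivariant map
\[
U\longmapsto Q_U(x)=(1,\,-x)\,U\binom{x}{1},
\]
and we write $Q_\Psi$ for $Q_{\Psi(\sqrt{-D_K})}$. Note that $Q_{\bar\Psi}=-Q_\Psi$.

\begin{proposition}\label{prop:eta}
On $\cH_p$ there is a $\G$-equivariant isomorphism
\[
\eta:\cP_n\otimes\BB_e\lra\bL\otimes\BB_e
\]
with the following properties.

(a) It identifies the bundle associated with $\bL$ with $\cP_n\otimes\cO$. The connection is trivial, and for $i\geq-m$ the fibre of $F^i$ at $z$ consists of the multiples of $(x-z)^{m+i}$.

(b) Let $\Psi$ be optimal and let $\tilde P\in Y$ be the image of $z_\Psi$. Then the value of $\eta(Q_\Psi^m)$ at $z_\Psi$ is the class of $\epsilon_n(Z_{\tilde P}\times\dots\times Z_{\tilde P})$ in $\bL_{\tilde P}$.
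\end{proposition}

\begin{proof}
The commuting actions of $M_2(\Q_p)$ and $\cB$ give $D=L^2\otimes D'$, with $D'$ the simple $\cB\otimes L$-module. In (\ref{eq:period}) take $\cB$-linear endomorphisms of trace zero, then take Frobenius invariants, and extend scalars to $\BB_e$. This gives $\eta:\cP_2\otimes\BB_e\cong\bE\otimes\BB_e$, compatibly with the trace forms. The kernel of the multiplication map $\Sym^m\cP_2\to\cP_n$ consists of the multiples of the invariant quadratic tensor. So $\Sym^m\eta$ induces an isomorphism for every $n$, and it suffices to check (a) and (b) for $n=2$.

(a) The subbundle $F^0\subset D\otimes\cO$ is $\cB$-stable of rank two. Its fibre at $z$ is therefore $l(z)\otimes D'$ for an $\SL_2(\Q_p)$-equivariant analytic map $l:\cH_p\to\PP^1$. For $z\in\Q_{p^2}-\Q_p$ the stabiliser of $z$ fixes $l(z)$, so $l(z)$ is $z$ or $\bar z$. The orbit of $z$ is open in $\Q_{p^2}$, and on it $l$ is the identity or the conjugation. The conjugation is not analytic. So $l$ is the identity on the orbit, and hence on $\cH_p$.

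Thus $U$ lies in $F^0$ at $z$ if and only if it preserves the line through $\binom z1$, which means $Q_U(z)=0$. It lies in $F^1$ if and only if it is also nilpotent, which means that $(x-z)^2$ divides $Q_U$.

(b) By functoriality $\vartheta_{\tilde P}$ is the value of $\eta(Q_U)$ at $z_\Psi$, where $U\in M_2(\Q_p)$ is the endomorphism it induces on $\cG_0$. Now $U$ has trace zero and acts on $D/F^0=\Lie\cA_{\tilde P}$ as $-\sqrt{-D_K}$. So it multiplies $\binom{z_\Psi}{1}$ by $\sqrt{-D_K}$. Since $z_\Psi\notin\Q_p$, this forces $U=\Psi(\sqrt{-D_K})$.
\end{proof}

\section{The Abel-Jacobi map on cycles in fibres}
\label{sec:aj}

We recall the $p$-adic Abel-Jacobi map and express it by relative cohomology. Put $\bV=\bL^\vee$. Since $\cP_n$ has no $\G_M$-invariants, $\bL$ has no cohomology in degrees $0$ and $2$. The only nonzero $p$-adic realisation of $\cM_n$, twisted by $m+1$, and its Poincar\'e dual are
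\[
V=H^1(X_{M,C},\bL(1))^G,\qquad V^\vee=H^1(X_{M,C},\bV)^G.
\]

By Proposition \ref{prop:eta}(a) the bundle of $\bV$ on $\cH_p$ is $\cV=\cP_n^\vee\otimes\cO$. The step $F^{m-i}\cV$ is spanned by the evaluation map $\ev_z$ and its first $i$ derivatives in $z$. So the connection induces isomorphisms $\mathrm{gr}^i\cV\to\mathrm{gr}^{i-1}\cV\otimes\Omega^1$ for $1\leq i\leq m$, and the step $F^1$ of the de Rham complex is quasi-isomorphic to $F^m\cV\otimes\Omega^1[-1]$.

Let $M_k(\G)$ be the space of $f\in\cO(\cH_p)$ such that $f(z)\,dz^{\otimes k/2}$ is $\G$-invariant. By the above and Theorem \ref{thm:scholze}(b), the map
\[
f\longmapsto\omega_f=f(z)\,\ev_z\otimes\,dz
\]
is an isomorphism $M_k(\G)\cong F^1D_\dR(V^\vee)$. Dually,
\begin{equation}\label{eq:tangent}
D_\dR(V)/F^0\cong M_k(\G)^\vee.
\end{equation}

Let $F\subset L$ be a number field. A cycle $y\in CH^{m+1}((\cM_n)_F)$ is homologically trivial, and its \'etale Abel-Jacobi class is an extension
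\[
0\lra V\lra E_y\lra\Q_p\lra0,
\]
which we restrict to $G_L$. Two known facts are needed to make the next definition, and we use them for nothing else. First, $E_y$ is de Rham \cite{NN}. Second, the constituents of $V$ belong to newforms of level exactly divisible by $p$, so they are semistable with nonzero monodromy \cite{Sa}. Hence $E_y$ is semistable, and the monodromy operator of $D_\st(V)$ maps the part of slope $0$ bijectively onto the part of slope $-1$. It follows that $1\in\Q_p$ has a unique lift
\[
\alpha_y\in D_\st(E_y)^{\varphi=1,\,N=0}=(E_y\otimes B_e)^{G_L}.
\]

\begin{definition}[\cite{IS}, 7.2]
The $p$-adic Abel-Jacobi image $\rho_F(y)\in M_k(\G)^\vee$ is the image under {\rm(\ref{eq:tangent})} of the class of $\alpha_y$ in $D_\dR(E_y)/F^0=D_\dR(V)/F^0$.
\end{definition}

It does not change when $F$ is enlarged inside $L$.

For a finite set $S\subset Y(L)$ put $W=H^1(Y_C,S;\bV)$. Poincar\'e duality identifies $W^\vee$ with the middle term of the Gysin sequence
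\begin{equation}\label{eq:gysin}
0\to H^1(Y_C,\bL(1))\to H^1((Y-S)_C,\bL(1))\stackrel{\Res}{\lra}\bigoplus_{P\in S}\bL_P\to0.
\end{equation}
We fix the sign of the duality so that $\Res$ is the transpose of $\delta$.

\begin{lemma}\label{lem:aj}
Let $y=p_G(y')$, where $y'$ is a sum of cycles in $\epsilon_nCH^m(\cA^m_P)$, $P\in S$, with classes $c_P\in\bL_P$ not all zero. Let $\beta:W\to B_e$ be a $G_L$-equivariant linear map such that
\[
\beta(\delta(a))=\sum_{P\in S}\langle c_P,a_P\rangle\qquad\text{for all } a\in\bigoplus_{P\in S}\bV_P.
\]
Extend it $B_\dR$-linearly to $W\otimes B_\dR$. Then $\rho_F(y)(f)=\beta([\omega_f])$ for all $f\in M_k(\G)$.
\end{lemma}

\begin{proof}
The Abel-Jacobi extension of a cycle can be formed from the localisation sequence of any closed set containing its support. For $y'$ we take the union of the fibres over $S$. The correspondence $\epsilon_n$ is defined over $X_M$, so it acts on that sequence, and it cuts out (\ref{eq:gysin}). Thus $E_y$ is the push-out along $p_G:H^1(Y_C,\bL(1))\to V$ of
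\[
E'=\Res^{-1}\bigl(\Q_p\cdot(c_P)_P\bigr)\subset W^\vee.
\]

By hypothesis $\beta$ is an element of $(E'\otimes B_e)^{G_L}$ lifting $1$. Its image in $E_y\otimes B_e$ is therefore $\alpha_y$. The existence of $\beta$ also shows that $E'$ is de Rham, so $1$ has a lift $\chi\in F^0D_\dR(E')$. Since $\omega_f$ is $G$-invariant,
\[
\rho_F(y)(f)=\langle p_G(\beta-\chi),\omega_f\rangle=\beta([\omega_f])-\chi([\omega_f]).
\]
By (\ref{eq:fil}) the last term lies in $(tB_\dR^+)^{G_L}=0$.
\end{proof}

\section{The derivative of the $p$-adic $L$-function}
\label{sec:lfunc}

We first recall the $p$-adic $L$-function from \cite{BDIS}. A form $f\in M_k(\G)$ defines a distribution $\mu_f$ on the functions on $\PP^1(\Q_p)$ that are locally analytic apart from a pole of order at most $n$ at $\infty$. For $Q\in\cP_n$, the integral of $Q$ over a ball $U$ is the residue of $Q(z)f(z)\,dz$ on the annulus of $\cH_p$ that cuts off $U$. We orient this annulus so that $dz/(x-z)$ has residue $1$ when $x\in U$ and $\infty\notin U$. The distribution $\mu_f$ kills $\cP_n$. With our orientation Teitelbaum's Poisson formula \cite{Te} reads
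\begin{equation}\label{eq:poisson}
f(z)=\int_{\PP^1(\Q_p)}\frac{\mu_f(dx)}{x-z}\qquad(z\in\cH_p).
\end{equation}

Let $\Psi$ be an optimal embedding. Put $z_0=z_\Psi$ and
\[
T(z)=\frac{z-\bar z_0}{z-z_0}.
\]
For $a\in K_p^*$ the matrix $\Psi(a)$ multiplies $T$ by $a/\bar a$, and $T$ maps $\PP^1(\Q_p)$ bijectively onto the elements of norm one in $K_p=\Q_{p^2}$. In this coordinate the partial $L$-function with base point $\star\in\PP^1(\Q_p)$ is, for $s$ near $k/2$,
\[
L_p(f,\Psi,\star,s)=\int_{\PP^1(\Q_p)}\exp\Bigl(\bigl(s-\tfrac k2\bigr)\log\frac{T(x)}{T(\star)}\Bigr)\,Q_\Psi(x)^m\mu_f(dx).
\]
It vanishes at $s=k/2$, and its derivative there is the value at $f$ of the functional
\[
\cL_p'(\Psi,k/2):f\longmapsto\int_{\PP^1(\Q_p)}\log T(x)\;Q_\Psi(x)^m\mu_f(dx).
\]

Let $\xi$ be a $\Delta$-orbit of conjugacy classes of optimal embeddings, represented by $\Psi_1,\dots,\Psi_h$. The anticyclotomic $p$-adic $L$-function $L_p(f,K,\xi,s)$ is the sum of the partial functions of the $\Psi_i$, each taken up to a factor $\exp(c_i(s-k/2))$. These factors do not affect the derivative. So the functional $f\mapsto L_p'(f,K,\xi,k/2)$ is
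\begin{equation}\label{eq:sum}
\cL_p'(K,\xi,k/2)=\sum_{i=1}^h\cL_p'(\Psi_i,k/2).
\end{equation}

We apply section \ref{sec:disc} to the coordinate $T$. The points $T=\infty$ and $T=0$ are $z_0$ and $\bar z_0$, and $q(z_0)=0$, $q(\bar z_0)=-1$.

\begin{lemma}\label{lem:primitive}
Let $1<r<p$ and $f\in M_k(\G)$. Then $A_r\subset\cH_p$, and there is $g\in\cO(A_r)$ with
\[
\av\bigl(f(z)Q_\Psi(z)^m\,dz\bigr)=dg,\qquad g(z_0)-g(\bar z_0)=\cL_p'(\Psi,k/2)(f).
\]
\end{lemma}

\begin{proof}
For $x\in\PP^1(\Q_p)$ put $b(x)=1-T(x)^{p+1}$. Since $T(x)$ has norm one, $b(x)\in p\Z_{p^2}$. So $|q|\geq p$ on $\PP^1(\Q_p)$, and $A_r\subset\cH_p$.

The quotient $(Q_\Psi(x)^m-Q_\Psi(z)^m)/(x-z)$ is a polynomial in $x$ of degree less than $n$. Hence (\ref{eq:poisson}) gives
\[
f(z)Q_\Psi(z)^m\,dz=\int_{\PP^1(\Q_p)}\frac{dz}{x-z}\;Q_\Psi(x)^m\mu_f(dx).
\]
Comparing poles and residues we have
\[
\frac{dz}{x-z}=-d\log\frac{T-T(x)}{T-1},\qquad\text{and}\qquad
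\prod_{\zeta\in\mu}\frac{\zeta T-T(x)}{\zeta T-1}=1+b(x)q.
\]
The map $x\mapsto\log(1+b(x)q)$ is locally analytic with values in the Banach space $\cO(A_r)$. So we may put
\[
g=-\frac1{p+1}\int_{\PP^1(\Q_p)}\log\bigl(1+b(x)q\bigr)\,Q_\Psi(x)^m\mu_f(dx)
\]
and differentiate under the integral, which gives the first formula. The logarithm is $0$ at $q=0$ and $(p+1)\log T(x)$ at $q=-1$, which gives the second.
\end{proof}

Put $P_i=P_{\Psi_i}$ and let $\bar P_i$ be its complex conjugate. Let $y_\xi$ and $y_{\bar\xi}$ in $CH^{m+1}((\cM_n)_K)$ be the traces from $H$ to $K$ of $y_{P_1}$ and $y_{\bar P_1}$. We can now prove the theorem of Iovita and Spie{\ss}.

\begin{theorem}\label{thm:main}
For every optimal embedding $\Psi$ we have, in $M_k(\G)^\vee$,
\begin{equation}\label{eq:main}
\cL_p'(\Psi,k/2)=\rho_H\bigl(y_{P_\Psi}+(-1)^{m+1}y_{P_{\bar\Psi}}\bigr).
\end{equation}
Consequently
\begin{align*}
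\cL_p'(K,\xi,k/2)&=\rho_H\Bigl(\sum_{i=1}^h y_{P_i}+(-1)^{m+1}(w_p)_*\sum_{i=1}^h y_{\bar P_i}\Bigr)\\
&=\rho_K\bigl(y_\xi+(-1)^{m+1}(w_p)_*y_{\bar\xi}\bigr).
\end{align*}
\end{theorem}

\begin{proof}
The points $z_0,\bar z_0$ have distinct images in $Y$. Indeed, if $\gamma\in\G_M$ sent one to the other it would exchange them. Then $\gamma^2$ would have a fixed point, so $\gamma^2=1$ and $\gamma=1$. We write $S$ both for $\{z_0,\bar z_0\}$ and for its image in $Y$.

Let $y$ be the cycle in (\ref{eq:main}), and let $v=\eta(Q_\Psi^m)$. By Proposition \ref{prop:eta}(b) and the relation $Q_{\bar\Psi}=-Q_\Psi$, the cycle $y$ has the form considered in Lemma \ref{lem:aj}, with classes
\[
c_{z_0}=v(z_0),\qquad c_{\bar z_0}=(-1)^{m+1}(-1)^m\,v(\bar z_0)=-v(\bar z_0).
\]

Regard $v$ as a map $\bV\to\BB_e$ of sheaves on $\cH_p$. It is defined over $L$, so the composite
\[
\beta:\;H^1(Y_C,S;\bV)\lra H^1(\cH_{p,C},S;\bV)\stackrel{v}{\lra}H^1(\cH_{p,C},S;\BB_e)\stackrel{I}{\lra}B_e
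\]
is $G_L$-equivariant. By Proposition \ref{prop:integral}(a),
\[
\beta(\delta(a))=\langle v(z_0),a_{z_0}\rangle-\langle v(\bar z_0),a_{\bar z_0}\rangle.
\]
So Lemma \ref{lem:aj} gives $\rho_H(y)(f)=\beta([\omega_f])$.

On the associated bundles $v$ is evaluation at the polynomial $Q_\Psi^m$. After extending scalars to $B_\dR$, the first two arrows therefore send $[\omega_f]$ to $[f(z)Q_\Psi(z)^m\,dz]$. Proposition \ref{prop:integral}(b) and Lemma \ref{lem:primitive} now give
\[
\beta([\omega_f])=g(z_0)-g(\bar z_0)=\cL_p'(\Psi,k/2)(f).
\]
This proves (\ref{eq:main}).

Since $p$ is inert in $K$, the Frobenius and complex conjugation differ on $H$ by an element of $\Delta$. By Theorem \ref{thm:cd}(c) the points $P_{\bar\Psi_i}$ are then the points $w_p\bar P_i$ in some order. Summing (\ref{eq:main}) and using (\ref{eq:sum}) and (\ref{eq:equiv}) gives the formula over $H$. By (\ref{eq:equiv}) the cycles $y_\xi$ and $y_{\bar\xi}$ pull back to $\sum_i y_{P_i}$ and $\sum_i y_{\bar P_i}$, which gives the formula over $K$.
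\end{proof}

Since $\rho_K$ commutes with $w_p$, we also obtain the formula for a single newform.

\begin{corollary}
Let $f\in M_k(\G)\otimes_LC$ be a newform with $w_pf=\varepsilon f$. Then
\[
L_p'(f,K,\xi,k/2)=\rho_K\bigl(y_\xi+\varepsilon(-1)^{m+1}y_{\bar\xi}\bigr)(f).
\]
\end{corollary}

\section{Appendix: normalisations}

We explain how our conventions match those of \cite{IS}. Nothing here is used in the proofs above.

\medskip\noindent
\emph{The scale of the cycles.} In \cite{IS} a generator of the line in the N\'eron-Severi group on which $\cB^*$ acts by the norm is chosen above each Heegner point. The choices are compatible with $G$, $\Delta$ and the Atkin-Lehner involutions. The de Rham bundle is then trivialised so that the cycle has class $Q_\Psi^m$ (\cite{IS}, Remark 8.5, where $Q_\Psi$ is called $P_\Psi$ and $\cP_n$ is identified with its dual). These groups act transitively, so such a family of generators is $c$ times ours for a single constant $c$. This multiplies $y_P$ and $\eta$ by $c^m$ and $\omega_f$ by $c^{-m}$, and so leaves $\rho_H(y_P)(f)$ unchanged.

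In particular the self-intersection number of the generator plays no role. We mention this because $(\tau\vartheta_{\tilde P})^2=pN^-D_K$ gives $Z_{\tilde P}^2=-2pN^-D_K$. This is not a square times the value $-2D_K$ prescribed in (\cite{IS}, Proposition 8.2), where a factor $pN^-$ appears to be missing.

\medskip\noindent
\emph{Signs.} Reversing the orientation of the annuli changes the sign of $\mu_f$, and the opposite convention for Poincar\'e duality changes the sign of $\rho$. We have chosen both so that each side of (\ref{eq:main}) takes $f$ to the Coleman integral $\int_{\bar z_0}^{z_0}f(z)Q_\Psi(z)^m\,dz$, as in \cite{IS}. Indeed this integral is unchanged by rotations fixing its end points, so it equals $g(z_0)-g(\bar z_0)$. The bar in $y_{\bar\xi}$ refers to complex conjugation of Heegner points, which differs from $\Psi\mapsto\bar\Psi$ by $w_p$.

\medskip\noindent
\emph{The comparison isomorphism.} The identification (\ref{eq:tangent}) uses Faltings' de Rham comparison for a curve with coefficients, which we take in the form given to it in \cite{Sch1}. Poincar\'e duality is that of $X_M$, or equivalently of $\cA^m$.

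\end{document}
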